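\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{defn}{Definition}
\newtheorem*{asmone}{H1}
\newtheorem*{asmtwo}{H2}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\bx{{\bf x}}
\def\bk{{\bf k}}
\def\bp{{\bf p}}
\def\bv{{\bf v}}
\def\bz{{\bf z}}
\def\bW{{\bf W}}
\def\ka{\kappa}
\def\e{\varepsilon}
\def\ups{\upsilon}
\def\vF{\upsilon_{\mathcal F}}
\def\E{{\mathcal E}}
\def\inn#1#2{\langle #1,\,#2\rangle}
\def\bu{$\bullet$\ }

\begin{document}
\title{Three-fold Weyl points of periodic Schr\"odinger operators via the min-max principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\begin{abstract}
At a three-fold Weyl point, two energy bands meet conically and a third band passes between them. Guo, Zhang and Zhu proved that such points occur for $H=-\Delta+V(\bx)$ when $V$ has the symmetries of the body-centered cubic lattice. In this paper, we give a short proof of their theorem, in which the min-max principle is the only tool for perturbing eigenvalues. The eigenfunctions are chosen to transform like the three coordinates, which determines the bifurcation matrix up to one real factor. A two-sided operator inequality then replaces the Lyapunov-Schmidt reduction and the analysis of a perturbed determinant. The proof improves the remainder from $o(|\ka|)$ to $O(|\ka|^2)$ and corrects a sign in the dispersion relation. By a separate positivity argument, we show that the Fermi velocity of the lowest triple is nonzero for every admissible potential. This also gives a short proof of the extension to generic coupling constants, due to Drouot and Lyman.
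\end{abstract}

\section{Introduction and Notations}

\subsection{Introduction}

Conical intersections of energy bands govern many unusual properties of waves in periodic media. The best known examples are the Dirac points of graphene \cite{Wallace}. Their 3-dimensional counterparts are called Weyl points, and crystal symmetries can force more than two bands to take part in such an intersection \cite{Bradlyn}.

The rigorous theory was first developed for honeycomb potentials. Grushin \cite{Grushin} treated weak potentials, and Fefferman and Weinstein \cite{FW} obtained Dirac points for generic coupling constants. Berkolaiko and Comech \cite{BC} shortened the proofs by means of group representations. In three dimensions, Guo, Zhang and Zhu \cite{GZZ} introduced a class of admissible potentials on the body-centered cubic lattice. They showed that two spectral assumptions, \textbf{H1} and \textbf{H2}, produce a three-fold Weyl point, verified the assumptions for shallow potentials, and stated an extension to generic coupling constants without a detailed proof. Drouot and Lyman \cite{DL} proved this extension within a general theory of lattice-invariant potentials. More recently, Lyman and Weinstein \cite{LW} constructed two-fold Weyl points for magnetic operators, and Ammari, Fu and Li \cite{AFL} studied accidental three-fold cones in the plane.

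Both existing proofs for three-fold Weyl points eliminate the complement of the eigenspace, by a Lyapunov-Schmidt reduction in \cite{GZZ} and by a Schur complement in \cite{DL}. The outcome is a determinant equation whose remainder depends on the unknown energy. Its solutions must then be compared with the eigenvalues of a $3\times3$ matrix, and these eigenvalues collide in certain directions. A general tool for this comparison is given in \cite[Appendix B]{LW}. Our aim is a proof that needs neither the elimination nor the comparison.

We consider the operator
\begin{equation}\label{H}
H=-\Delta+V(\bx),\qquad \bx\in\R^3,
\end{equation}
under the hypotheses of \cite{GZZ}, and reprove Theorems 2 and 3 of that paper. They appear below as Theorems \ref{cone} and \ref{shallow}. Two observations do the work. First, \textbf{H1} says exactly that the eigenspace has a basis which transforms like $x_1,x_2,x_3$. In this basis the bifurcation matrix can be written down at once, and for shallow potentials the basis comes from three simple eigenvalues. Second, the Bloch operator lies between two block-diagonal operators whose relevant eigenvalues are explicit and differ by $O(|\ka|^2)$. The min-max principle then gives the ordering and the expansion of the three bands together, uniformly in the direction of $\ka$. No resolvent expansion, contour integral or analytic perturbation theory enters these two theorems. One sign in the statement of \cite{GZZ} has to be corrected; see Remark \ref{sign}.

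Several ingredients are known. Splitting the space by an abelian symmetry group is the method of \cite{FW,BC}, and it was applied to cubic lattices in \cite{DL}. The symmetry analysis of these lattices goes back to \cite{BSW}, and Proposition \ref{matrix} is a selection rule of the kind familiar in $\bk\cdot\bp$ theory. Absorbing an off-diagonal block by the Cauchy-Schwarz inequality is a standard device, and the resulting estimate is an operator analogue of the quadratic residual bounds for matrices \cite{Mathias,LL}. We have not found Theorem \ref{all}(1) in the literature. It shows that the Fermi velocity of the lowest triple never vanishes, whereas analytic continuation as in \cite{FW,DL} allows exceptional coupling constants. Its proof combines the positivity of ground states with the classical expression of a velocity as a flux; related boundary integrals are used for Dirac cones in \cite{ALLSU}.

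The paper proceeds as follows. Section 2 describes the lattice and its symmetries, and Section 3 recalls admissible potentials and the min-max principle. In Section 4, we derive the conical structure from \textbf{H1-H2}. In Section 5.1, we verify these assumptions for shallow potentials, which completes the proof of the theorems of \cite{GZZ}. Section 5.2 treats potentials of arbitrary size and is not needed for the earlier results.

\subsection{Notations and conventions}

\bu $\inn{f}{g}$ is the mean value of the periodic function $\overline f g$, and $\|f\|^2=\inn ff$. Fourier coefficients are $\hat V_\bk=\inn{e^{i\bk\cdot\bx}}{V}$.

\bu $\bp=(p_1,p_2,p_3)=-2i\nabla$.

\bu A permutation $\tau$ of $\{1,2,3\}$ is identified with the matrix sending the coordinate vector ${\bf e}_j$ to ${\bf e}_{\tau(j)}$.

\bu For $\ka\in\R^3\setminus\{0\}$, we write $\ka^{\arg}=\ka_1\ka_2\ka_3/|\ka|^3$.

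\bu All references to statements in \cite{GZZ} are to the arXiv version.

\section{Preliminaries}

\subsection{The lattice $\Lambda$ and its symmetries}

Fix $a>0$ and put $\ell=a/\sqrt3$, $q=\pi/\ell$. The body-centered cubic lattice and its dual are
\begin{align*}
\Lambda&=\{\ell{\bf n}:\ {\bf n}\in\Z^3,\ n_1\equiv n_2\equiv n_3 \bmod 2\},\\
\Lambda^*&=\{q{\bf m}:\ {\bf m}\in\Z^3,\ m_1+m_2+m_3\mbox{ is even}\}.
\end{align*}
We work at the quasi-momentum $\bW=\frac q2(-1,-1,1)$. The coordinates of a vector in $\bW+\Lambda^*$ are odd multiples of $q/2$, and the shortest such vectors are
\begin{equation}\label{Sigma}
\tfrac q2\,s,\qquad s\in\Sigma:=\{s\in\{\pm1\}^3:\ s_1s_2s_3=1\}.
\end{equation}

Let $G$ be the group generated by the orthogonal maps
\[
R\bx=(-x_2,x_1,-x_3),\qquad T\bx=(-x_1,-x_3,x_2).
\]
Both preserve $\Lambda^*$ and $\Sigma$, and therefore $\bW+\Lambda^*$. Put
\[
D_1=T^2,\qquad D_3=R^2,\qquad D_2=D_1D_3 .
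\]
Then $D_j$ fixes $x_j$ and changes the signs of the other two coordinates. Moreover, $S:=D_2R$ exchanges $x_1$ with $x_2$, and $D_3T$ exchanges $x_2$ with $x_3$. Hence $G$ contains all permutations.

\subsection{Decomposition of pseudo-periodic functions}

Let $L^2_\bk$ be the space of $f\in L^2_{\rm loc}(\R^3)$ with $f(\bx+\bv)=e^{i\bk\cdot\bv}f(\bx)$ for $\bv\in\Lambda$, and let $H^2_\bk=L^2_\bk\cap H^2_{\rm loc}$. The plane waves with frequencies in $\bk+\Lambda^*$ form an orthonormal basis of $L^2_\bk$.

For $g\in G$, set $U_gf(\bx)=f(g^{-1}\bx)$. This operator sends $e^{i\bk\cdot\bx}$ to $e^{ig\bk\cdot\bx}$. Thus it is unitary on $L^2_\bW$, and
\begin{equation}\label{cov}
U_gU_{g'}=U_{gg'},\qquad U_g\,(\ka\cdot\bp)=(g\ka\cdot\bp)\,U_g .
\end{equation}
The operators $U_{D_1},U_{D_2},U_{D_3}$ are commuting involutions whose product is the identity. Their joint eigenspaces give an orthogonal decomposition
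\begin{equation}\label{dec}
L^2_\bW=X_0\oplus X_1\oplus X_2\oplus X_3 .
\end{equation}
On $X_0$ all three equal $1$. On $X_j$, $j\ge1$, the operator $U_{D_j}$ equals $1$ and the other two equal $-1$. Since $\tau D_j\tau^{-1}=D_{\tau(j)}$, every permutation $\tau$ satisfies
\begin{equation}\label{perm}
U_\tau X_j=X_{\tau(j)},\qquad j=1,2,3.
\end{equation}

\section{Admissible potentials and their energy bands}

\begin{defn}[\cite{GZZ}]
A potential $V\in C^\infty(\R^3)$ is admissible if it is real, $\Lambda$-periodic, even, and invariant under $R$ and $T$.
\end{defn}

For such $V$, the operator $H$ commutes with every $U_g$ and so respects \eqref{dec}. Evenness will be used only in Section 5.2.

On $L^2_\bk$, with domain $H^2_\bk$, the operator $H$ is self-adjoint and bounded below, with compact resolvent and smooth eigenfunctions. Its eigenvalues $\mu_1(\bk)\le\mu_2(\bk)\le\cdots$, repeated according to multiplicity, are the energy bands. We use the min-max principle \cite[Theorem XIII.1]{RS} in the following form.

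\begin{prop}\label{minmax}
Let $A$ and $A'$ be self-adjoint and bounded below, with compact resolvents and a common domain on which $\inn u{Au}\le\inn u{A'u}$. Then their $n$-th eigenvalues satisfy $\lambda_n(A)\le\lambda_n(A')$ for every $n$.
\end{prop}

\section{Conical intersections at Weyl points}

We first describe the eigenspace at $\bW$, then compute the bifurcation matrix, and finally compare the nearby bands with the eigenvalues of this matrix.

\subsection{The eigenspace at $\bW$}

Let $\mu_*$ be an eigenvalue of $H$ on $L^2_\bW$, with eigenspace $\E$. The first assumption of \cite{GZZ} is the following.

\begin{asmone}
$\dim\E=3$, $\ \E\perp\ker(U_R-1)$, and $\dim\bigl(\E\cap\ker(U_R-i)\bigr)=1$.
\end{asmone}

\begin{defn}
A coordinate triple consists of smooth unit vectors $\psi_j\in X_j$, $j=1,2,3$, such that $U_\tau\psi_j=\psi_{\tau(j)}$ for every permutation $\tau$.
\end{defn}

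\begin{prop}\label{basis}
{\rm\textbf{H1}} holds if and only if $\E$ is spanned by a coordinate triple.
\end{prop}

\begin{proof}
Assume \textbf{H1}. The space $\E$ is the sum of the four spaces $\E\cap X_j$, and the last three have the same dimension by \eqref{perm}. This dimension is positive, because $U_{D_3}=U_R^2$ has the eigenvalue $-1$ on $\E$. The four dimensions are therefore $0,1,1,1$.

Take a unit vector $\psi_3\in\E\cap X_3$. By \eqref{perm}, $U_S\psi_3=\pm\psi_3$. The minus sign would give $U_R\psi_3=U_{D_2}U_S\psi_3=\psi_3$, which \textbf{H1} excludes. Hence $U_\tau\psi_3$ depends only on $\tau(3)$, and $\psi_{\tau(3)}:=U_\tau\psi_3$ defines a coordinate triple.

Conversely, $U_R=U_{D_2}U_S$ sends a coordinate triple $(\psi_1,\psi_2,\psi_3)$ to $(\psi_2,-\psi_1,-\psi_3)$. So its span has the orthonormal basis
\begin{equation}\label{Phi}
\Phi_1=\frac{\psi_1-i\psi_2}{\sqrt2},\qquad \Phi_2=\psi_3,\qquad \Phi_3=\frac{\psi_1+i\psi_2}{\sqrt2},
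\end{equation}
with $U_R\Phi_n=i^n\Phi_n$. This gives \textbf{H1}.
\end{proof}

The proof also shows that the triple in $\E$ is unique up to a common phase.

\subsection{The bifurcation matrix}

\begin{prop}\label{matrix}
For a coordinate triple, the number $\ups:=\inn{\psi_1}{p_3\psi_2}$ is real, and
\begin{equation}\label{M}
M(\ka):=\bigl(\inn{\psi_j}{\ka\cdot\bp\,\psi_n}\bigr)_{j,n}
=\ups\begin{pmatrix}0&\ka_3&\ka_2\\ \ka_3&0&\ka_1\\ \ka_2&\ka_1&0\end{pmatrix}.
\end{equation}
In particular,
\begin{equation}\label{char}
\det\bigl(\lambda-M(\ka)\bigr)=\lambda^3-\ups^2|\ka|^2\lambda-2\ups^3\ka_1\ka_2\ka_3 .
\end{equation}
\end{prop}

\begin{proof}
Put $m_{jkn}=\inn{\psi_j}{p_k\psi_n}$. Apply $U_g$ to both factors and use \eqref{cov}. For $g={\rm diag}(s)$ with $s\in\Sigma$, this gives $m_{jkn}=s_js_ks_n\,m_{jkn}$, so $m_{jkn}=0$ whenever two indices agree. For permutations $g$, it shows that the six remaining numbers are equal. Their common value is real because $\overline{m_{132}}=m_{231}$.
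\end{proof}

In \cite{GZZ}, the Fermi velocity $\vF$ is the length of $\inn{\Phi_j}{2i\nabla\Phi_n}$, $j\ne n$, where $\Phi_n\in\E$ are unit vectors with $U_R\Phi_n=i^n\Phi_n$. Up to phases these are the vectors \eqref{Phi}, for which \eqref{M} gives
\[
\inn{\Phi_1}{\bp\Phi_2}=\inn{\Phi_2}{\bp\Phi_3}=\tfrac{\ups}{\sqrt2}(i,1,0),\qquad
\inn{\Phi_3}{\bp\Phi_1}=\ups\,(0,0,-i).
\]
Thus $\vF=|\ups|$. The second assumption of \cite{GZZ} is

\begin{asmtwo}
$\vF\ne0$.
\end{asmtwo}

\subsection{The three bands near $\bW$}

\begin{thm}\label{cone}
Let $V$ be admissible, and let $\mu_*=\mu_{b-1}(\bW)=\mu_b(\bW)=\mu_{b+1}(\bW)$ satisfy {\rm\textbf{H1-H2}}. Then, as $\ka\to0$, uniformly in the direction of $\ka\ne0$,
\begin{equation}\label{bands}
\mu_{b+j}(\bW+\ka)=\mu_*+\xi_j\,\vF|\ka|+O(|\ka|^2),\qquad j=-1,0,1,
\end{equation}
where $\xi_{-1}\le\xi_0\le\xi_1$ are the three real roots of
\begin{equation}\label{cubic}
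\xi^3-\xi-2\sigma\ka^{\arg}=0,\qquad \sigma={\rm sgn}\,\ups .
\end{equation}
\end{thm}

\begin{proof}
On $L^2_\bW$, put $A=H-\mu_*$ and $B=\ka\cdot\bp$. Since $e^{-i\ka\cdot\bx}He^{i\ka\cdot\bx}=H+B+|\ka|^2$, we have
\begin{equation}\label{shift}
\mu_n(\bW+\ka)=\mu_*+|\ka|^2+\lambda_n(A+B).
\end{equation}

1. A two-sided inequality. Let $d>0$ be the distance from $0$ to the nonzero eigenvalues of $A$. Write $u\in H^2_\bW$ as $u=f+h$, with $f\in\E$ and $h\perp\E$, and set
\[
[h]^2:=\inn h{|A|h}\ge d\|h\|^2 .
\]
The identity $\|\nabla\varphi\|^2=\inn\varphi{A\varphi}+\inn\varphi{(\mu_*-V)\varphi}$, applied to $f$ and to $h$, gives $\|\nabla f\|\le c\|f\|$ and $\|\nabla h\|\le c[h]$. Hence, with $C$ depending only on $V$ and $\mu_*$,
\begin{align*}
\bigl|\inn u{Bu}-\inn f{Bf}\bigr|&=\bigl|{\rm Re}\,\inn h{B(2f+h)}\bigr|\\
&\le C|\ka|\,[h]\,\bigl(\|f\|+[h]\bigr)\le C^2|\ka|^2\|f\|^2+\tfrac12[h]^2
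\end{align*}
whenever $C|\ka|\le\frac14$. The last step uses $xy\le x^2+y^2/4$. As $\inn u{Au}=\inn h{Ah}$, we obtain
\begin{equation}\label{sandwich}
A_-\le A+B\le A_+,\qquad
A_\pm:=\bigl(M(\ka)\pm C^2|\ka|^2\bigr)\oplus\bigl(A\pm\tfrac12|A|\bigr),
\end{equation}
where the two blocks act on $\E$ and $\E^\perp$.

2. Counting eigenvalues. The eigenvalues of the second block are the nonzero eigenvalues of $A$, each multiplied by $\frac12$ or $\frac32$. So exactly $b-2$ of them are negative, and none lies in $(-d/2,d/2)$. For small $\ka$, this interval contains the three eigenvalues of the first block. These are therefore the eigenvalues of $A_\pm$ with indices $b-1,b,b+1$. Proposition \ref{minmax} now gives
\[
\bigl|\lambda_{b+j}(A+B)-\lambda_{2+j}(M(\ka))\bigr|\le C^2|\ka|^2,\qquad j=-1,0,1.
\]
By \eqref{char}, the eigenvalues of the real symmetric matrix $M(\ka)$ are $\xi_j\vF|\ka|$. Together with \eqref{shift}, this proves \eqref{bands}.
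\end{proof}

Since $|\ka^{\arg}|\le3^{-3/2}$, the cubic in \eqref{cubic} is nonpositive at $1/\sqrt3$ and nonnegative at $-1/\sqrt3$. Hence $\xi_1\ge1/\sqrt3$ and $\xi_{-1}\le-1/\sqrt3$, and the outer bands separate linearly in every direction.

\begin{rem}\label{sign}
Theorem 2 of \cite{GZZ} is printed with the cubic $\xi^3-\xi+2\ka^{\arg}$, which is the case $\sigma=-1$. Its proof fixes one of two possible phases and describes the other as similar. The sign does matter: Theorem \ref{shallow} below gives $\sigma=+1$ for shallow potentials. As a check, the four free bands along $\ka=t(1,1,1)$ have slopes $3q,-q,-q,-q$, so the repeated slope is the negative one. When $\sigma=+1$, the printed cubic holds at $-\bW$, because $\mu_n(-\bk)=\mu_n(\bk)$.
\end{rem}

\begin{rem}
For $\ka=t(1,1,1)$, the eigenvalues of $M(\ka)$ are $2\ups t,-\ups t,-\ups t$. It is asked in \cite[Section 4.3]{GZZ} whether the double eigenvalue survives beyond leading order. It does, in agreement with the compatibility relations of \cite{BSW}. Let $\gamma$ be a cycle of length three. The space $Z=\ker(U_\gamma-e^{2\pi i/3})$ reduces all operators in \eqref{sandwich}, and $M(\ka)=-\ups t$ on the line $\E\cap Z$. Step 2, carried out in $Z$, gives an eigenvalue $-\ups t+O(t^2)$ of $A+B$. The operator $U_S$ commutes with $A+B$ and maps $Z$ to $\ker(U_\gamma-e^{-2\pi i/3})$. Hence this eigenvalue is double for small $t\neq0$.
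\end{rem}

\section{Verification of Assumptions \textbf{H1} and \textbf{H2}}

Let $V$ be admissible and $H^\e=-\Delta+\e V$. We write $V_0=\hat V_{\bf 0}$ and $V_1=\hat V_{q(1,0,-1)}$ for the coefficients called $V_{0,0,0}$ and $V_{1,0,0}$ in \cite{GZZ}.

\subsection{Shallow potentials}

\begin{thm}\label{shallow}
Suppose that $V_1\ne0$. For all sufficiently small real $\e\neq0$, the operator $H^\e$ has an eigenvalue $\mu_*$ on $L^2_\bW$ which satisfies {\rm\textbf{H1-H2}}, with
\[
\mu_*=|\bW|^2+\e(V_0-V_1)+O(\e^2),\qquad \vF=\ups=q+O(\e).
\]
The bands meeting at $(\bW,\mu_*)$ are the lowest three if $\e V_1>0$, and the second, third and fourth if $\e V_1<0$.
\end{thm}

\begin{proof}
1. The free operator. By \eqref{Sigma}, the lowest eigenvalue $|\bW|^2$ of $-\Delta$ on $L^2_\bW$ has the four eigenfunctions $\phi_s=e^{iqs\cdot\bx/2}$, $s\in\Sigma$. With the convention $s_0=1$, define
\[
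\psi_j^0=\frac12\sum_{s\in\Sigma}s_j\phi_s,\qquad j=0,1,2,3.
\]
Since $U_g\phi_s=\phi_{gs}$, we have $\psi^0_j\in X_j$, and $\psi^0_1,\psi^0_2,\psi^0_3$ is a coordinate triple. In particular, $|\bW|^2$ is simple on each $X_j$. From $p_3\phi_s=qs_3\phi_s$ and $s_3s_2=s_1$, we get
\begin{equation}\label{free}
p_3\psi_2^0=q\psi_1^0 .
\end{equation}
For $s\ne s'$, the vector $\frac q2(s-s')$ is a permutation of $q(\pm1,\pm1,0)$, so it lies in the $G$-orbit of $q(1,0,-1)$. Thus $\inn{\phi_s}{V\phi_{s'}}$ equals $V_1$ for $s\ne s'$ and $V_0$ for $s=s'$, and
\begin{equation}\label{first}
\inn{\psi^0_j}{V\psi^0_j}=V_0-V_1+\frac{V_1}4\Bigl(\sum_{s\in\Sigma}s_j\Bigr)^2=
\begin{cases}V_0+3V_1,&j=0,\\ V_0-V_1,&j=1,2,3.\end{cases}
\end{equation}

2. Four simple eigenvalues. Let $\nu_j$ be the lowest eigenvalue of $H^\e$ on $X_j$, with a unit eigenfunction $\psi_j$. By Proposition \ref{minmax}, adding $\e V$ moves each eigenvalue on $X_j$ by at most $|\e|\sup|V|$. So for small $\e$, each $\nu_j$ is simple on $X_j$, and $\nu_0,\dots,\nu_3$ lie below all other eigenvalues on $L^2_\bW$. The right-hand side of
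\begin{equation}\label{eig}
(-\Delta-|\bW|^2)\psi_j=(\nu_j-|\bW|^2-\e V)\psi_j
\end{equation}
is $O(\e)$ in norm. Every frequency $\bk\in\bW+\Lambda^*$ outside \eqref{Sigma} has $|\bk|^2\ge\frac{11}4q^2$, and hence $|\bk|^2-|\bW|^2\ge\frac8{11}|\bk|^2$. The part of $\psi_j$ orthogonal to $\psi_j^0$ is therefore $O(\e)$ in $H^2_\bW$. We fix the phase by requiring $\inn{\psi_j^0}{\psi_j}>0$, and obtain
\begin{equation}\label{close}
\psi_j=\psi_j^0+O(\e)\quad\mbox{in }H^2_\bW .
\end{equation}
Pairing \eqref{eig} with $\psi_j^0$ annihilates its left-hand side, so
\begin{equation}\label{nu}
\nu_j=|\bW|^2+\e\inn{\psi_j^0}{V\psi_j^0}+O(\e^2).
\end{equation}

3. The assumptions. By \eqref{perm}, $\nu_1=\nu_2=\nu_3=:\mu_*$. The phase condition determines $\psi_j$ uniquely and is preserved by permutations, so $\psi_1,\psi_2,\psi_3$ is a coordinate triple. By \eqref{first} and \eqref{nu}, $\mu_*$ has the stated expansion and
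\[
\nu_0-\mu_*=4\e V_1+O(\e^2)\ne0 .
\]
This gives the order of the bands and shows that the triple spans $\E$. Hence \textbf{H1} holds by Proposition \ref{basis}. Finally, \eqref{free} and \eqref{close} give $\ups=q+O(\e)$, and \textbf{H2} follows.
\end{proof}

\subsection{Potentials of arbitrary size}

\begin{thm}\label{all}
Let $V$ be admissible and $\e\in\R$, and let $\mu_*(\e)$ be the lowest eigenvalue of $H^\e$ on $X_1\oplus X_2\oplus X_3$.

$(1)$ Its eigenspace in $X_1\oplus X_2\oplus X_3$ is spanned by a coordinate triple with $\ups>0$. Consequently, {\rm\textbf{H1-H2}} hold if and only if $\mu_*(\e)$ is not an eigenvalue of $H^\e$ on $X_0$.

$(2)$ If $V_1\ne0$, this is the case for all $\e$ outside a set with no accumulation point in $\R$.
\end{thm}

The proof uses three textbook results.

\bu The strong maximum principle and the Hopf lemma \cite[Section 3.2]{GT}. Let $u$ be smooth on a closed cube, with $u\ge0$, $u\not\equiv0$ and $-\Delta u+cu=0$ for a bounded real function $c$. Then $u>0$ in the interior, and the inner normal derivative is positive wherever $u$ vanishes on an open face. No sign is required of $c$, since $-\Delta u+\max(c,0)u\ge0$.

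\bu The Kato-Rellich theorem \cite[Theorem XII.8]{RS}. If $A$ is self-adjoint and $V$ is bounded and symmetric, then an isolated simple eigenvalue of $A+\e_0V$, $\e_0\in\R$, continues holomorphically to $\e$ near $\e_0$ as the only nearby point of the spectrum.

\bu The analytic Fredholm theorem \cite[Theorem VI.14]{RS}. If $K(\e)$ is a holomorphic family of compact operators on a connected open set, then $I+K(\e)$ is either nowhere invertible, or invertible outside a subset with no accumulation point in that set.

\medskip
Let $Y$ be the space of $f\in L^2_{\rm loc}(\R^3)$ with $f(\bx+2\ell{\bf e}_k)=-f(\bx)$ for $k=1,2,3$. For a vertex $\bz$ of the cube $Q=(0,\ell)^3$, let $Y_\bz$ consist of the functions in $Y$ that are even about each plane $x_k=z_k$. Such functions are odd about the planes $x_k=z_k\pm\ell$, which bound the cube $Q_\bz=\bz+(-\ell,\ell)^3\supset Q$. An admissible potential is invariant under the reflections $-D_k$ and is $2\ell\Z^3$-periodic, so $H^\e$ acts on $Y_\bz$.

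\begin{lem}\label{pos}
The lowest eigenvalue of $H^\e$ on $Y_\bz$ is simple. It has an eigenfunction which is positive in $Q_\bz$ and has positive inner normal derivative on the open faces of $Q_\bz$.
\end{lem}

\begin{proof}
The eigenspace is spanned by real functions. Let $u$ be any real eigenfunction in it. Since $u$ vanishes on $\partial Q_\bz$, the element of $Y_\bz$ which equals $|u|$ on $Q_\bz$ is Lipschitz and has the same Rayleigh quotient. It is therefore also an eigenfunction, hence smooth, and the maximum principle and the Hopf lemma apply to it. Thus $u$ has no zero in $Q_\bz$. No two such functions are orthogonal, so the eigenvalue is simple.
\end{proof}

\begin{proof}[Proof of Theorem \ref{all}]
1. Reduction to positive functions. The frequencies of $Y$ are the vectors whose coordinates are odd multiples of $q/2$. Each belongs to exactly one of $\pm\bW+\Lambda^*$, so $Y=L^2_\bW\oplus L^2_{-\bW}$. It follows that
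\[
f\longmapsto f^\pm(\bx):=\frac{f(\bx)\pm f(-\bx)}{\sqrt2}
\]
are unitary maps from $L^2_\bW$ onto the even and the odd functions in $Y$, respectively. They commute with $H^\e$ and with every $U_g$. The reflection in $x_k=0$ is $-D_k$. Hence, for $j\geq1$, the image $X_j^-$ consists of the functions in $Y$ that are odd in $x_j$ and even in the other two variables, and $X_j^+$ has the opposite parities. Each image is one of the spaces $Y_\bz$; in particular,
\[
X_1^-=Y_{(\ell,0,0)},\qquad X_2^+=Y_{(\ell,0,\ell)} .
\]

By \eqref{perm} and Lemma \ref{pos}, $\mu_*(\e)$ is a simple eigenvalue on each $X_j$, $j\ge1$. If $\psi_j$ is a unit eigenfunction, then $\psi_j^+$ and $\psi_j^-$ are constant multiples of positive functions on their cubes. The same holds for $\psi_j^0$, which is the case $\e=0$. So $\inn{\psi_j^0}{\psi_j}=\inn{(\psi_j^0)^\pm}{\psi_j^\pm}$ is nonzero, and we choose the phase to make it positive. As in the proof of Theorem \ref{shallow}, $\psi_1,\psi_2,\psi_3$ is then a coordinate triple. Moreover, $\psi_j^\pm$ has the same phase on $Q$ as $(\psi_j^0)^\pm$. With $\theta_k=qx_k/2$, we have
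\[
\psi_1^0=2i\sin\theta_1\cos\theta_2\cos\theta_3-2\cos\theta_1\sin\theta_2\sin\theta_3 ,
\]
and $\psi_2^0=U_S\psi_1^0$. Therefore $\psi_1^-=iu$ and $\psi_2^+=-w$, where $u\in Y_{(\ell,0,0)}$ and $w\in Y_{(\ell,0,\ell)}$ are the positive unit eigenfunctions of Lemma \ref{pos}.

2. The velocity as a flux. Since $(p_3\psi_2)^-=p_3\psi_2^+$, and since $u\,\partial_3w$ is even in each variable,
\[
\ups=\inn{\psi_1^-}{p_3\psi_2^+}=\frac2{\ell^3}\int_Qu\,\partial_3w\,d\bx
=\frac1{\ell^3}\int_Q(u\,\partial_3w-w\,\partial_3u)\,d\bx .
\]
The integration by parts has no boundary term, because $w=0$ at $x_3=0$ and $u=0$ at $x_3=\ell$. The field $u\nabla w-w\nabla u$ is divergence free, as $u$ and $w$ solve the same equation. On each of the other four faces of $Q$, either $u$ and $w$ both vanish or their normal derivatives both vanish. So the flux of this field through the section $x_3=t$ of $Q$ does not depend on $t$. Evaluating it at $t=0$, we find
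\begin{equation}\label{flux}
\ups=\frac1{\ell^2}\int_0^\ell\!\!\int_0^\ell u(x_1,x_2,0)\,\partial_3w(x_1,x_2,0)\,dx_1dx_2 .
\end{equation}
The open square of integration lies inside $Q_{(\ell,0,0)}$ and on the bottom face of $Q_{(\ell,0,\ell)}$. Both factors are thus positive by Lemma \ref{pos}, and $\ups>0$. With Proposition \ref{basis}, this proves (1).

3. Exceptional coupling constants. The function $\mu_*(\e)$ is continuous by Proposition \ref{minmax}, and it is a simple eigenvalue on $X_1$ for every real $\e$. By the Kato-Rellich theorem, it extends holomorphically to a connected neighborhood of $\R$. On $X_0$, where $-\Delta\ge|\bW|^2>0$, we can write
\[
H^\e-\mu_*(\e)=\bigl(I+K(\e)\bigr)(-\Delta),\qquad K(\e)=\bigl(\e V-\mu_*(\e)\bigr)(-\Delta)^{-1}.
\]
The operators $K(\e)$ are compact and holomorphic in $\e$. If $V_1\ne0$, the proof of Theorem \ref{shallow} shows that $I+K(\e)$ is invertible for small real $\e\ne0$. The analytic Fredholm theorem now gives (2).
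\end{proof}

\end{document}
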